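\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{An elementary proof of the isometry theorem for the Segal--Bargmann
transform on a noncompact symmetric space of the complex type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the isometry and surjectivity theorems of Hall and
Mitchell for the Segal--Bargmann transform on $G/K$, with $G$ complex
semisimple. The Plancherel theorem for $G/K$, spherical functions, and the
Gutzmer formula are not used. Instead, we observe that the autocorrelation of
a solution of the heat equation, multiplied by a Jacobian factor, solves the
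Euclidean heat equation and is therefore entire. This fact yields both the
holomorphic extension of the transform and the cancellation of singularities.
The isometry formula then reduces to summing the exponential series.
\end{abstract}

\section{Introduction}

\subsection{Euclidean and compact cases}

Fix $t>0$. The Segal--Bargmann transform \cite{Ba,Se} of $f\in L^2(\R^d)$ is
the entire extension $F$ of $e^{t\Delta/2}f$. It satisfies
\begin{equation}
\|f\|^2=\int_{\R^d}\int_{\R^d}|F(x+iY)|^2\,\gamma(Y)\,dY\,dx,
\qquad \gamma(Y):=\frac{e^{-|Y|^2/t}}{(\pi t)^{d/2}},  \label{flat}
\end{equation}
and every entire function making this integral finite is the transform of
some $f$. Hall \cite{H1,H2} proved the corresponding results for compact Lie
groups, and Stenzel \cite{St} for compact symmetric spaces. In their
formulas, the heat kernel of the dual symmetric space takes the place of
$\gamma$.

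\subsection{The complex case}

Now let $X=G/K$, where $G$ is a connected complex semisimple group and $K$ is
a maximal compact subgroup, and let $d=\dim X$. Here $e^{t\Delta/2}f$
continues to the crown domain $\Xi\subset G_\C/K_\C$, but in general not to
all of $G_\C/K_\C$. The analog of (\ref{flat}) must therefore be truncated.
Let $R_{\max}$ be the largest $R$ for which the tube
$\Xi_R=\{\exp_x(iY): x\in X,\ |Y|<R\}$ lies in $\Xi$, and for $R<R_{\max}$
put
\begin{equation}
G_F(R)=e^{t|\rho|^2}\int_{x\in X}\int_{\substack{Y\in T_x(X)\\ |Y|<R}}
|F(\exp_x iY)|^2\,j^{\mathrm c}(2Y)^{1/2}\,\gamma(Y)\,dY\,dx. \label{gf.def}
\end{equation}
The function $j^{\mathrm c}$ is the Jacobian of the exponential map of the
compact dual of $X$; all notation is recalled in Section \ref{prelim.sec}.
Our purpose is to give a simpler proof of the following theorem of Hall and
Mitchell \cite{HM2}.

\begin{theorem}
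\label{main.thm}
The \textbf{isometry formula}. Let $f\in L^2(X)$. Then $F=e^{t\Delta/2}f$
extends holomorphically to $\Xi$, and $G_F(R)$ is finite for every
$R<R_{\max}$. The function $G_F$ continues real-analytically to $(0,\infty)$,
and the continuation satisfies
\[
\lim_{R\to\infty}G_F(R)=\|f\|^2_{L^2(X)}.
\]

The \textbf{surjectivity theorem}. Let $F$ be holomorphic on $\Xi_{R_0}$,
where $0<R_0\le R_{\max}$. Assume that $G_F(R)$ is finite for small $R$ and
has a real-analytic continuation to $(0,\infty)$ with a finite limit at
infinity. Then $F|_X=e^{t\Delta/2}f$ for exactly one $f\in L^2(X)$.
\end{theorem}

\subsection{Cancellation of singularities}

The point to be explained is why $G_F$ stays regular at radii where $F$ is
singular. Our explanation uses a single function on the tangent space $\fp$
at the basepoint $x_0$, namely
\[
u_F(Y)=j(Y)^{1/2}\int_G F(he^Yx_0)\,\overline{F(hx_0)}\,dh,
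\]
where $j$ is the Jacobian of the exponential map of $X$. As $t$ varies,
$e^{t|\rho|^2}u_F$ solves the \textit{Euclidean} heat equation, so $u_F$ is
entire. On the other hand, unitarity of right translation on $L^2(G)$ leads
to
\begin{equation}
G_F(R)=e^{t|\rho|^2}\int_{|Y|<R}u_F(2iY)\,\gamma(Y)\,dY,  \label{gf.u}
\end{equation}
and this expression has no singularities. Integrating the Taylor series of
$u_F$ term by term, we find that
\begin{equation}
G_F(R)=\sum_{n=0}^\infty P_n(R)\Bigl\langle\frac{(tL)^n}{n!}e^{-tL}f,
f\Bigr\rangle,\qquad L:=-\Delta-|\rho|^2,  \label{gf.series}
\end{equation}
where
\begin{equation}
P_n(R)=\frac{2\,t^{-n-d/2}}{\Gamma(n+d/2)}\int_0^R r^{2n+d-1}e^{-r^2/t}\,dr.
\label{pn}
\end{equation}
Each $P_n(R)$ increases to $1$ as $R\to\infty$, and $L\ge0$, so the sum
increases to $\|f\|^2$.

\subsection{Earlier proofs}

The proof in \cite{HM2} rests on the Plancherel theorem for the Helgason
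Fourier transform, the extension theorem of Kr\"otz and Stanton \cite{KS2},
and two versions of Faraut's Gutzmer formula \cite{Far1,Far2}. It also needs
a bound on the continued spherical functions, which is derived in \cite{KOS}
from the complex convexity theorem. The related descriptions of the range of
the heat operator in \cite{KOS,OS,HM4} likewise use Fourier analysis on
$G/K$. For compact quotients $\Gamma\backslash G/K$, Hall and Mitchell
\cite{HM3} avoid the Gutzmer formula by means of double coset integrals and a
holomorphic change of variable. That argument passes through an inversion
formula, uses an orthonormal basis of eigenfunctions, and takes place in a
tube of unspecified small radius.

None of the analytic results just listed is used below. From the theory of
the crown we take only the polar coordinates on $\Xi$, which are part of the
setting of Theorem \ref{main.thm}; the other results we quote are standard
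textbook ones. In particular, the extension of $F$ to $\Xi$ is proved along
the way. Section \ref{compare.sec} records the origins of the individual
ideas.

\section{Preliminaries\label{prelim.sec}}

We regard $G$ as a real group and, as in \cite{HM2}, take it to lie in a
simply connected complexification $G_\C$. Write
$\mathfrak g=\mathfrak k+\fp$ for the Cartan decomposition and $x_0$ for the
identity coset. Any Ad-$K$-invariant inner product on $\fp=T_{x_0}(X)$
determines an invariant metric on $X$, and $Y\mapsto e^Yx_0$ is a
real-analytic diffeomorphism of $\fp$ onto $X$. Fix a maximal abelian
subspace $\fa\subset\fp$ and a set $\Sigma^+$ of positive restricted roots.
Because $G$ is complex, the root system is reduced and each multiplicity is
$2$, so that $\rho=\sum_{\alpha\in\Sigma^+}\alpha$.

Let $\omega$ be the set of $Y\in\fp$ for which all eigenvalues of
$\mathrm{ad}\,Y$ lie in $(-\pi/2,\pi/2)$. The crown is the open set
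$\Xi=Ge^{i\omega}x_0$ in $G_\C/K_\C$, and
\begin{equation}
\fp\times\omega\to\Xi,\qquad (Z,Y)\mapsto e^Ze^{iY}x_0,  \label{polar}
\end{equation}
is a real-analytic diffeomorphism \cite{AG,KS2}. Thus $\Xi$ is contractible.
If $x=gx_0$ and $T_x(X)$ is identified with $\fp$ by means of $g$, then
$\exp_x(iY)=ge^{iY}x_0$. The number $R_{\max}$ is the radius of the largest
ball about $0$ in $\omega$. Since $X$ is a totally real submanifold of
maximal dimension, a holomorphic map on a connected open subset of $\Xi$ is
determined by its values on any nonempty open piece of $X$.

The Jacobian
$j(Y)=\det\bigl((\sinh\mathrm{ad}\,Y/\mathrm{ad}\,Y)|_{\fp}\bigr)$ extends
to an entire function on $\fp_\C$. Its square root $\delta$, normalized by
$\delta(0)=1$, is Ad-$K$-invariant and is given on $\fa_\C$ by
\[
\delta(Y)=\prod_{\alpha\in\Sigma^+}\frac{\sinh\alpha(Y)}{\alpha(Y)}.
\]
Hence $\delta$ is holomorphic near $0$ in $\fp_\C$, and is positive and
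real-analytic on $\fp$ and on $2i\omega$. We have
$\delta(Y)\le e^{|\rho||Y|}$ on $\fp$ and
$j^{\mathrm c}(2Y)^{1/2}=\delta(2iY)$ on $\omega$.

We identify functions on $X$ with right-$K$-invariant functions on the
unimodular group $G$, and normalize Haar measure so that $L^2(X)$ embeds
isometrically in $L^2(G)$. Inner products are linear in the first variable.
In terms of the $G$-invariant function
$\cO_F(z)=\int_G|F(hz)|^2\,dh\in[0,\infty]$, Tonelli's theorem turns
(\ref{gf.def}) into
\begin{equation}
G_F(R)=e^{t|\rho|^2}\int_{|Y|<R}\cO_F(e^{iY}x_0)\,\delta(2iY)\,\gamma(Y)\,dY.
\label{gf.orbit}
\end{equation}

Since $X$ is complete, its Laplacian $\Delta\le0$ is essentially self-adjoint
on $C_c^\infty(X)$, and the domain of the closure consists of all $v\in L^2$
with $\Delta v\in L^2$. The heat operator is $e^{s\Delta/2}f=f*k_s$, where
$k_s\in L^2(X)$ is a smooth bi-$K$-invariant probability density with
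$k_s(g^{-1})=k_s(g)$ and $k_s*k_{s'}=k_{s+s'}$. If $\phi$ is bounded and
continuous on $X$, then $\phi*k_s$ is a bounded smooth solution of the heat
equation for $s>0$, continuous up to $s=0$ with initial value $\phi$. For
these general facts see \cite{Gr}.

The special feature of the complex case is the following classical identity.
Here $\Delta_\fp$ is the Euclidean Laplacian of $\fp$, and
$L=-\Delta-|\rho|^2$ as above.

\begin{lemma}
\label{inter.lem}
If $\phi\in C^\infty(X)$ is $K$-invariant, then
\[
-\Delta_\fp\bigl[\delta(Y)\phi(e^Yx_0)\bigr]=\delta(Y)(L\phi)(e^Yx_0).
\]
\end{lemma}

\begin{proof}
By invariance and continuity, it suffices to work in the open Weyl chamber.
There the radial parts of $\Delta$ and $\Delta_\fp$ are
$\Delta_\fa+2\sum\coth\alpha\,\partial_\alpha$ and
$\Delta_\fa+2\sum\alpha^{-1}\partial_\alpha$, with sums over $\Sigma^+$
\cite[Ch.~II, \S3]{He}. Each has the form
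$\sigma^{-1}\circ\Delta_\fa\circ\sigma-(\Delta_\fa\sigma)/\sigma$, where
$\sigma$ is $\sigma_1=\prod\sinh\alpha$ and $\sigma_0=\prod\alpha$,
respectively. By Weyl's denominator formula, $\sigma_1$ is a linear
combination of the $e^{w\rho}$, with $w$ in the Weyl group, so
$\Delta_\fa\sigma_1=|\rho|^2\sigma_1$. The lowest-order Taylor term of this
equation is $\Delta_\fa\sigma_0=0$. Since $\delta=\sigma_1/\sigma_0$, the
lemma follows.
\end{proof}

In particular, the positive function $\phi(e^Yx_0)=1/\delta(Y)$ satisfies
$L\phi=0$. Integration by parts gives
$\langle L(\phi\chi),\phi\chi\rangle=\int_X\phi^2|\nabla\chi|^2\,dx$ for
$\chi\in C_c^\infty(X)$, and therefore $L\ge0$.

\section{The autocorrelation near the basepoint}

For $v\in L^2(X)$, define $V_v:X\to L^2(G)$, $\psi_v:X\to\C$, and
$u_v:\fp\to\C$ by
\[
V_v(x)(h)=v(hx),\qquad \psi_v(x)=\langle V_v(x),v\rangle,\qquad
u_v(Y)=\delta(Y)\psi_v(e^Yx_0).
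\]
Then $V_v(x_0)=v$ and $V_v(gx)=\tau(g)V_v(x)$, where $\tau$ is the right
regular representation. Since $\tau$ is unitary, the autocorrelation $\psi_v$
is bounded, continuous, and $K$-invariant, and
\begin{equation}
\langle V_v(gx_0),V_v(hx_0)\rangle=\psi_v(h^{-1}gx_0).  \label{gram}
\end{equation}

\begin{lemma}
\label{local.lem}
Let $v\in L^2(X)$ be smooth, and suppose that $V_v$ extends holomorphically
to a neighborhood of $x_0$ in $\Xi$. Then $u_v$ extends holomorphically to a
neighborhood of $0$ in $\fp_\C$, and for small $Y,Z\in\fp$,
\begin{equation}
\|V_v(e^Ze^{iY}x_0)\|^2=u_v(2iY)/\delta(2iY).  \label{double}
\end{equation}
Moreover, $v$ is in the domain of every power of $L$, and
\begin{equation}
((-\Delta_\fp)^nu_v)(0)=\langle L^nv,v\rangle.  \label{moments}
\end{equation}
\end{lemma}

\begin{proof}
The formulas defining $\psi_v$ and $u_v$ provide their holomorphic
extensions. For small $Y$, both sides of
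\[
\langle V_v(e^{aY}x_0),V_v(e^{\bar bY}x_0)\rangle=\psi_v(e^{(a-b)Y}x_0)
\]
are holomorphic for $|a|,|b|<2$, and they agree for real $a,b$ by
(\ref{gram}). Taking $a=i$ and $b=-i$ gives (\ref{double}) with $Z=0$. For
$g$ near the identity, the relation $V_v(gz)=\tau(g)V_v(z)$ continues to
complex $z$ near $x_0$, so the norm in (\ref{double}) does not depend on $Z$.

Next, for $\chi\in C_c(G)$ we have
$\langle V_v(x),\chi\rangle=\int_G v(hx)\overline{\chi(h)}\,dh$. Apply the
invariant differential operator $L^n$ in $x$ and set $x=x_0$. As $\chi$ is
arbitrary, we get $L^nv=(L^nV_v)(x_0)\in L^2$ for all $n$. Thus $v$ is in the
domain of each $L^n$, and $(L^n\psi_v)(x_0)=\langle L^nv,v\rangle$. Applying
Lemma \ref{inter.lem} $n$ times gives (\ref{moments}).
\end{proof}

The derivatives in (\ref{moments}) are exactly the ones needed to integrate
$u_v$ against a truncated Gaussian.

\begin{lemma}
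\label{gauss.lem}
If $u$ is holomorphic on a ball in $\fp_\C$ centered at $0$ with radius
greater than $2R$, then
\[
\int_{|Y|<R}u(2iY)\,\gamma(Y)\,dY
=\sum_{n=0}^\infty P_n(R)\,\frac{t^n}{n!}\,((-\Delta_\fp)^nu)(0).
\]
\end{lemma}

\begin{proof}
The expansion of $u$ in homogeneous polynomials converges uniformly on
compact subsets of the ball, so we may assume that $u$ is homogeneous. In odd
degree, both sides vanish. In degree $2n$, polar coordinates show that the
integral over $|Y|<R$ is $P_n(R)$ times the integral over $\fp$. Since
$\gamma$ is the kernel of $e^{t\Delta_\fp/4}$, the latter integral equals
$(-4)^n(e^{t\Delta_\fp/4}u)(0)=(t^n/n!)((-\Delta_\fp)^nu)(0)$.
\end{proof}

For $v$ as in Lemma \ref{local.lem}, set
$a_n(v)=e^{t|\rho|^2}(t^n/n!)\langle L^nv,v\rangle\ge0$. The two lemmas give
\begin{equation}
e^{t|\rho|^2}\int_{|Y|<R}u_v(2iY)\,\gamma(Y)\,dY
=\sum_{n=0}^\infty a_n(v)P_n(R)  \label{series}
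\end{equation}
for small $R$, and for all $R$ if $u_v$ is entire. Let $\mu_v$ be the
spectral measure of $L$ associated to $v$; it is supported in $[0,\infty)$.
Monotone convergence, used twice, gives
\begin{equation}
\lim_{R\to\infty}\sum_{n=0}^\infty a_n(v)P_n(R)=\sum_{n=0}^\infty a_n(v)
=\int e^{t(\lambda+|\rho|^2)}\,d\mu_v(\lambda).  \label{limit}
\end{equation}
By the spectral theorem, the last integral is finite if and only if
$v=e^{t\Delta/2}f$ for some $f\in L^2(X)$. In that case $f$ is unique and the
integral equals $\|f\|^2$.

\section{Partial isometry in the complex case}

We now take $v=F=e^{t\Delta/2}f$ and show that (\ref{double}) holds on the
whole crown. The main step is the following.

\begin{proposition}
\label{entire.prop}
For $f\in L^2(X)$ and $F=e^{t\Delta/2}f$, the function $u_F$ extends to an
entire function on $\fp_\C$.
\end{proposition}

\begin{proof}
As a function on $G$, $\psi_v=v^**v$, where $v^*(g)=\overline{v(g^{-1})}$.
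Convolution of bi-$K$-invariant functions is commutative, because the
anti-automorphism $ke^Y\mapsto e^Yk^{-1}$ preserves every double coset. Hence
\[
\psi_F=k_t*\psi_f*k_t=\psi_f*k_{2t}.
\]
By Lemma \ref{inter.lem}, the function
$w(s,Y)=e^{s|\rho|^2}\delta(Y)(\psi_f*k_{2s})(e^Yx_0)$ solves
$\partial_sw=\Delta_\fp w$. It is continuous on $[0,t]\times\fp$, is bounded
there by $Ce^{|\rho||Y|}$, and has initial value $u_f$. Tychonoff's theorem
\cite[\S2.3]{Ev} says that a solution bounded by $Ae^{a|Y|^2}$ is determined
by its initial value. Therefore
\[
e^{t|\rho|^2}u_F(Y)=w(t,Y)
=(4\pi t)^{-d/2}\int_\fp e^{-(Y-Z)\cdot(Y-Z)/4t}\,u_f(Z)\,dZ.
\]
With the dot product extended bilinearly, this integral converges locally
uniformly for $Y\in\fp_\C$, since $|u_f(Z)|\le\|f\|^2e^{|\rho||Z|}$.
\end{proof}

To pass from $u_F$ to $V_F$, we use two general facts about maps into a
Hilbert space $H$. The first is well known (compare \cite[\S5]{Ne}), and the
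second is a form of Calabi's extension principle \cite{Ca}.

\begin{lemma}
\label{hilbert.lem}
(a) A map $V$ from an open subset of $\R^d$ to $H$ is real-analytic if its
kernel $\kappa(x,y)=\langle V(x),V(y)\rangle$ is real-analytic.

(b) Let $N$ be a real-analytic function on a simply connected complex
manifold $M$. Any germ of a holomorphic map $V$ into $H$ with $\|V\|^2=N$
extends holomorphically to $M$, and the extension satisfies $\|V\|^2=N$.
\end{lemma}

\begin{proof}
(a) The inner product of two difference quotients of $V$ at $x$, in the $l$th
direction, tends to $\partial_{x_l}\partial_{y_l}\kappa(x,x)$ as both
increments tend to $0$. The difference quotients are therefore Cauchy. So
$\partial_lV$ exists and has kernel $\partial_{x_l}\partial_{y_l}\kappa$; in
particular, it is continuous. By induction, $V$ is smooth, and for all
multi-indices $m$ we have, locally uniformly,
\[
\|\partial^mV(x)\|^2=\partial_x^m\partial_y^m\kappa(x,x)
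\le(C\,m!\,\varepsilon^{-|m|})^2.
\]
These bounds imply that $V$ is real-analytic.

(b) Take holomorphic coordinates centered at any point of $M$, and write
$D(q,r)$ for a polydisc. For suitable $C$ and small $\varepsilon$, we have
$|\partial^m\bar\partial^mN|\le(C\,m!\,\varepsilon^{-|m|})^2$ on
$D(0,\varepsilon/2)$. Let $V$ be any holomorphic germ at a point
$q\in D(0,\varepsilon/2)$ with $\|V\|^2=N$. Then
$\|\partial^mV(q)\|^2=\partial^m\bar\partial^mN(q)$, so the Taylor series of
$V$ converges on $D(q,\varepsilon)\supset D(0,\varepsilon/2)$. The identity
$\|V\|^2=N$ persists on $D(0,\varepsilon/2)$ by real-analyticity. Since
$\varepsilon$ does not depend on the germ, the given germ continues along
every path in $M$, and the monodromy theorem applies.
\end{proof}

\begin{theorem}[Partial Isometry Formula]
\label{partial.thm}
For $f\in L^2(X)$, the function $F=e^{t\Delta/2}f$ extends holomorphically to
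$\Xi$, and
\begin{equation}
\cO_F(e^{iY}x_0)=u_F(2iY)/\delta(2iY),\qquad Y\in\omega.  \label{orbit}
\end{equation}
Consequently, for every $R<R_{\max}$, $G_F(R)$ is finite and is given by
(\ref{gf.u}).
\end{theorem}

\begin{proof}
By Proposition \ref{entire.prop}, $\psi_F$ is real-analytic on $X$. By
(\ref{gram}) and Lemma \ref{hilbert.lem}(a), so is $V_F$, which therefore has
a holomorphic germ at $x_0$. In the coordinates (\ref{polar}), the formula
\[
N(e^Ze^{iY}x_0)=u_F(2iY)/\delta(2iY)
\]
defines a real-analytic function on all of $\Xi$, and (\ref{double}) says
that $\|V_F\|^2=N$ near $x_0$. By Lemma \ref{hilbert.lem}(b), the germ
extends to a holomorphic map $\Xi\to L^2(G)$ with squared norm $N$. This map
agrees with $V_F$ on $X$ by real-analyticity, and we again call it $V_F$.

It remains to identify the values of this map. The preceding paragraph holds
for all $f$ and $t$, so it also applies to $k_t=e^{t\Delta/4}k_{t/2}$. Hence
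the convolution formula
\[
F(x)=\int_G f(h^{-1})\,V_{k_t}(x)(h)\,dh
\]
extends $F$ holomorphically to $\Xi$. For $\chi\in C_c(G)$, the functions
$\langle V_F(z),\chi\rangle$ and $\int_GF(hz)\overline{\chi(h)}\,dh$ are
holomorphic on $\Xi$ and equal on $X$, hence equal everywhere. Thus $V_F(z)$
is the function $h\mapsto F(hz)$, and $\cO_F=\|V_F\|^2=N$. This proves
(\ref{orbit}), and substitution in (\ref{gf.orbit}) gives (\ref{gf.u}).
\end{proof}

\section{Global isometry in the complex case}

\begin{proof}[Proof of the isometry formula in Theorem \ref{main.thm}]
Theorem \ref{partial.thm} gives the extension of $F$ to $\Xi$, together with
the finiteness of $G_F(R)$ and the formula (\ref{gf.u}) for $R<R_{\max}$.
After rescaling, the right-hand side of (\ref{gf.u}) is
\[
\frac{e^{t|\rho|^2}R^d}{(\pi t)^{d/2}}\int_{|Y|<1}u_F(2iRY)\,
e^{-R^2|Y|^2/t}\,dY,
\]
which is an entire function of $R$ by Proposition \ref{entire.prop}. This is
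the required continuation. By (\ref{series}) it equals
$\sum a_n(F)P_n(R)$ for every $R>0$, which is (\ref{gf.series}). By
(\ref{limit}), its limit at infinity is $\|f\|^2$.
\end{proof}

\section{Surjectivity theorem in the complex case}

The converse comes from the same series. The one additional tool is
Pringsheim's theorem \cite[\S7.21]{Ti}: if a power series with non-negative
coefficients has radius of convergence $S\in(0,\infty)$, then its sum cannot
be continued analytically through the point $S$.

\begin{proof}[Proof of the surjectivity statement in Theorem \ref{main.thm}]
We first check that Lemma \ref{local.lem} applies to $v=F|_X$. The weight in
(\ref{gf.orbit}) is bounded away from zero near $Y=0$, so
$Y\mapsto\cO_F(e^{iY}x_0)$ is integrable near $0$. In the coordinates
(\ref{polar}), $\cO_F$ is independent of $Z$, so it is integrable on a
neighborhood of $x_0$ in $\Xi$. In a fixed holomorphic chart about $x_0$,
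each function $z\mapsto|F(hz)|^2$ satisfies the sub-mean-value inequality.
Integrating over $h$, we see that $\cO_F$ does too, and so $\cO_F$ is bounded
near $x_0$.

Thus $V(z)(h)=F(hz)$ defines a bounded map from a neighborhood of $x_0$ into
$L^2(G)$. Its inner products with the dense subspace $C_c(G)$ are
holomorphic, so $V$ is holomorphic. In particular $v=V(x_0)\in L^2(X)$, and
$V$ extends $V_v$. Now (\ref{gf.orbit}), (\ref{double}), and (\ref{series})
show that $G_F(R)=\sum a_n(v)P_n(R)$ for small $R$.

By (\ref{pn}) and Tonelli's theorem, for every $R>0$,
\begin{equation}
\sum_{n=0}^\infty a_n(v)P_n(R)=\int_0^RB(r)\,r^{d-1}e^{-r^2/t}\,dr,\qquad
B(r):=\sum_{n=0}^\infty\frac{2a_n(v)\,r^{2n}}{t^{n+d/2}\,\Gamma(n+d/2)}.
\label{b.eq}
\end{equation}
The left-hand side is finite for small $R$, so $B$ has a positive radius of
convergence. For small $r$ we have $B(r)=r^{1-d}e^{r^2/t}G_F'(r)$, and by
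hypothesis this function continues real-analytically to $(0,\infty)$. By
Pringsheim's theorem, $B$ is entire. Hence (\ref{b.eq}) is real-analytic on
$(0,\infty)$ and must be the continuation of $G_F$. Its limit is assumed
finite, so (\ref{limit}) shows that $v=e^{t\Delta/2}f$ for a unique
$f\in L^2(X)$.
\end{proof}

\section{Comparison with the proof of Hall and Mitchell\label{compare.sec}}

The series (\ref{gf.series}) also recovers the spectral form of the partial
isometry formula of \cite{HM2}. Indeed, Lemma \ref{gauss.lem} with
$u(Y)=e^{-i\sqrt\lambda\,y_1}$ shows that
\[
G_F(R)=\langle b_R(L)f,f\rangle,\qquad
b_R(\lambda)=e^{-t\lambda}\int_{|Y|<R}e^{2\sqrt\lambda\,y_1}\gamma(Y)\,dY.
\]
Hall and Mitchell reach this formula by expanding $\cO_F$ in spherical
functions and applying the identity of Lemma \ref{inter.lem} to each of them.
The deep results they quote serve to justify that expansion. We apply the
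same identity to $\psi_F$ itself, so no expansion is needed, and we deduce
the extension of $F$ from that of $u_F$.

Several of the ingredients are borrowed. Lemma \ref{inter.lem} is used in
\cite{HM1} to reduce the transform of a \textit{radial} function to the
Euclidean one. Replacing a general $f$ by the radial function $f^**f$ is the
device by which Helgason's Plancherel theorem is reduced to the spherical
case; see the account in \cite[\S1]{OS}. The doubling identity (\ref{double})
is familiar for spherical functions from the work of Kr\"otz and Stanton
\cite{KS1,KOS}, and it does the job of the holomorphic change of variable in
\cite{H2,St,HM3}. Lemma \ref{gauss.lem} is an integrated form of Pizzetti's
mean value formula. Finally, in the surjectivity proof, the
square-integrability of $F$ on $G$-orbits was first proved in \cite{Far2},
and the idea of exploiting a power series with non-negative coefficients is
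taken from \cite{HM2}.

\end{document}
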